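\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mx}[1]{\|#1\|_{\infty}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Entrywise Consistency of Laplacian Spectral Clustering\\ on Arbitrary Inhomogeneous Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
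We study the normalized and unnormalized Laplacians of a random graph with independent edges and an arbitrary matrix of connection probabilities. We prove that the relative $\ell_\infty$ error of an eigenvector is $O(\kappa\sqrt{\rho\log n})$ whenever this quantity is small. Here $\rho$ is the largest effective resistance of an edge in the population graph, and $\kappa$ is a scale-free condition number of the population eigenvector. No block structure, low rank or bound on degree ratios is assumed, and the eigengap may be polynomially smaller than the norm of the noise. On the two-block model the bound is sharp up to constants. We deduce that recursive spectral bi-partitioning exactly recovers hierarchies, binary or not, under conditions that involve only mixing times, escape rates and resistances. We also show that spectral sparsification by sampling preserves eigenvectors entrywise.
\end{abstract}

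\section{Introduction}

Spectral clustering assigns each node to a community by reading its entry in a few Laplacian eigenvectors. The algorithm makes no reference to a model. It is applied to networks whose communities are nested, spatially extended, and very different in size and density. To show that it classifies every node correctly, one compares the observed eigenvectors with those of the expected graph entry by entry.

Such comparisons are available when the expected graph has low rank, or when the eigengap dominates an absolute measure of the noise \cite{eldridge,afwz,lei,dls}. Realistic networks can violate both requirements. Lei, Li and Lou \cite{lll} made this point for hierarchical stochastic block models (SBMs), where the eigengap is set by the sparse top of the hierarchy and the noise by its dense bottom. They proved strong consistency by using the explicit eigenstructure of the model. They also asked how degree heterogeneity affects spectral clustering, whether a spectral method can adapt to inhomogeneous connection probabilities, and what happens beyond binary trees.

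These questions are instances of a more basic one. \emph{For a general matrix of connection probabilities, when are the observed Laplacian eigenvectors entrywise close to the population ones?} In the $\ell_2$ norm there is a general answer, which comes from spectral sparsification \cite{ss,tropp}. If every edge of the population graph has effective resistance at most $\rho$, then the two Laplacians agree as quadratic forms up to a factor $1\pm O(\sqrt{\rho\log n})$. The $\ell_2$ error of an eigenvector is then at most of order $\sqrt{\rho\log n}$ divided by the \emph{relative} eigengap.

In this paper we prove the entrywise counterpart, with no additional logarithmic factor. The only change is that the inverse relative eigengap is replaced by its $\ell_\infty$ version $\kappa$, which is computed from the population graph alone. The result covers every random graph with independent edges and both standard Laplacians. It turns entrywise analysis into a deterministic question about the population graph. We use it to prove strong consistency of recursive spectral clustering without any block model. The proof is based on potential theory on graphs and is outlined in Section~\ref{sec:ideas}.

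\subsection{Notation}
We write $\be_i$ for the $i$-th basis vector, $\one$ for the all-ones vector and $\one_G$ for the indicator of a set $G$. For a matrix $M$, $\|M\|$ is the spectral norm and $\mx{M}=\max_i\sum_j|M_{ij}|$ is the operator norm on $\ell_\infty$. The transpose $M^T$ involves no complex conjugation. For a pair $e=\{i,j\}$, oriented arbitrarily, $b_e=\be_i-\be_j$ and $\nabla_e\varphi=\varphi_i-\varphi_j$. A constant $r>0$ is fixed throughout. The positive constants $c,C$ depend only on $r$ and may change from line to line.

\section{Inhomogeneous Random Graphs}

\subsection{Model formulation}
Let $n\ge3$ and let $V$ be a set of at most $n$ nodes. The adjacency matrix $A$ is symmetric with zero diagonal, and its entries above the diagonal are independent with values in $[0,1]$. Bernoulli edges and deterministic edges are both allowed. The matrix $P=\E A$ is arbitrary, except that it has no zero row. Let $\cP=\{e:P_e>0\}$.

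Let $D=\mathrm{diag}(A\one)$ and $L=D-A$. We treat the two Laplacians together through the eigenproblem
\[
Lu=\lambda Wu,\qquad W=I\ \text{(unnormalized case)}\quad\text{or}\quad W=D\ \text{(normalized case)}.
\]
Its eigenvalues are $0=\lambda_1\le\lambda_2\le\cdots$. The eigenvectors $u_k$ are chosen $W$-orthonormal with $u_1$ constant, and $u_2$ is the Fiedler vector. A star denotes the same object computed from $P$ instead of $A$. We put $Q^*=(W^*)^{-1}L^*$.

\subsection{Population graph Laplacian}
Our bounds involve two population quantities. For $s>0$, define
\[
\rho(s)=\max_{e\in\cP}\ b_e^T(L^*+sW^*)^{-1}b_e .
\]
This is decreasing in $s$, and
\begin{equation}\label{eq:rhotrivial}
\rho(s)\le 2/(s\min\nolimits_iW^*_{ii}).
\end{equation}
Its limit $\rho(0)$ is the largest effective resistance between the endpoints of an edge, in the network with conductances $P_e$. Only pairs in $\cP$ enter, so the resistance between distant nodes may be much larger. In the normalized case the spectrum lies in $[0,2]$, and we always take $s\le2$.

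Next let $\Pi_l=u_l^*u_l^{*T}W^*$. If $\lambda_k^*>0$ is simple, its \emph{$\ell_\infty$ condition number} is
\[
\kappa_k=\mx{\Pi_k}\bigl(1+\lambda_k^*\mx{Z_k}\bigr),\qquad Z_k=\sum_{l\ne k}\frac{\Pi_l}{\lambda_l^*-\lambda_k^*}.
\]
With $\ell_2(W^*)$ operator norms, the same formula would give one plus the inverse relative eigengap. Multiplying $P$ by a constant does not change $\kappa_k$. For the Fiedler vector, $\kappa_2$ can be bounded from the spectrum alone.

\begin{prop}\label{prop:kappa}
Suppose that $\min_iW_{ii}^*\ge1$ and $\alpha=\lambda_2^*/\lambda_3^*\in(0,1)$. Then $\kappa_2\le24\,n^{3\alpha}/(1-\alpha)$. In particular, $\kappa_2=O(1)$ whenever $\lambda_3^*\ge\lambda_2^*\log n$.
\end{prop}

For specific graphs a direct estimate of $\kappa_2$ is often much better, as Remark~\ref{rem:sharp} illustrates.

\section{Consistency of Spectral Clustering}

\subsection{Criteria for consistency}\label{sec:criteria}
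A \emph{hierarchy} is a rooted tree of communities $G_v\subset V$. The root is $V$, and each internal community is partitioned by its children, of which there are between $2$ and $K$. We assume that every community other than the root has at least two nodes and induces a connected population graph.

The algorithm we study computes a Fiedler vector, sorts its entries, and cuts at the largest gap between consecutive entries. It then repeats this on the two induced subgraphs. It has no tuning parameter. We say that it \emph{recovers the hierarchy} if every $G_v$ appears as a cluster in the resulting dendrogram. As in \cite{lll}, we do not study stopping rules.

Three numbers describe an internal tree node $v$. Let $L^\circ$ and $W^\circ$ be the population matrices of the graph on $G_v$ that keeps only the edges inside the children of $v$.
\begin{itemize}
\item The \emph{mixing time} $\tau_v$ is the least $\tau$ such that $\max_G\varphi-\min_G\varphi\le\tau\mx{(W^\circ)^{-1}L^\circ\varphi}$ for every child $G$ and every real vector $\varphi$.
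\item The \emph{escape rate} is $\beta_v=\max_G\max_{i\in G}\sum_{j\in G_v\setminus G}P_{ij}/W_{ii}^\circ$, where $G$ ranges over the children.
\item The \emph{resistance} $\rho_v$ is the maximum of $b_e^T(L^\circ+W^\circ/\tau_v)^{-1}b_e$ over the pairs $e\in\cP$ inside $G_v$.
\end{itemize}
With $Q^\circ=(W^\circ)^{-1}L^\circ$, the vector $\varphi-\int_0^\infty e^{-tQ^\circ}Q^\circ\varphi\,dt$ is constant on each child. Hence $\tau_v$ is at most a constant times the largest total variation mixing time of the population random walk inside a child.

\subsection{Main results}

\begin{thm}[$\ell_\infty$ perturbation]\label{thm:vec}
For either Laplacian, let $\lambda_k^*>0$ be a simple population eigenvalue. Suppose that
\[
\eps:=\kappa_k\sqrt{\rho(\lambda_k^*)\log n}\le c .
\]
Then with probability at least $1-n^{-r}$, the eigenvalue $\lambda_k$ is simple and
\[
\min_{\pm}\mx{\pm u_k-u_k^*}\le C\eps\,\mx{u_k^*}.
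\]
\end{thm}

Since $\rho(\lambda_k^*)\le\rho(0)$, the theorem also holds with ordinary effective resistances.

\begin{rem}[Strong consistency]
The observed and population Fiedler vectors have the same signs at all nodes with $|u^*_{2,i}|>C\eps\mx{u_2^*}$. So spectral bisection is strongly consistent whenever its population version succeeds with this margin.
\end{rem}

\begin{rem}[Sharpness]\label{rem:sharp}
Consider the SBM with two equal blocks and probabilities $p/2\le q<p\le1/2$. Then $\rho(\lambda_2^*)\asymp1/(np)$ and $\kappa_2\asymp p/(p-q)$, so
\[
\eps^2\asymp\frac{p\log n}{n(p-q)^2}.
\]
Theorem~\ref{thm:vec} gives exact recovery when $\eps$ is a small constant. No algorithm achieves it when $\eps$ is a large constant \cite{mns}. The hypothesis is thus sharp up to constants, whatever the order of $\kappa_2$.

The rate is attained as well. For $p=2q$, a relative error $\eta$ implies $\mx{(L-\lambda_2I)u_2^*}\lesssim np\,\eta\mx{u_2^*}$. The cross degrees of all nodes must then agree to within $O(np\,\eta)$, which forces $\eta\gtrsim\sqrt{\log n/(np)}\asymp\eps$.
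\end{rem}

Theorem~\ref{thm:vec} follows from a bound on resolvents, which also handles multiple eigenvalues. For a vector $f$, put
\[
B_f(z)=\mx{f}/s+\mx{(Q^*-z)^{-1}f}.
\]

\begin{thm}[Resolvents and eigenspaces]\label{thm:res}
Fix $s>0$, $\kappa\ge1$ and a deterministic vector $f$. Call $z\in\mathbb C$ admissible if $|z|\le2s$ and $1+s\mx{(Q^*-z)^{-1}}\le\kappa$. Suppose that $\eps:=\kappa\sqrt{\rho(s)\log n}\le c$.
\begin{enumerate}
\item[(1)] For each admissible $z$, with probability at least $1-n^{-r}$,
\[
\mx{(L-zW)^{-1}W^*f-(Q^*-z)^{-1}f}\le C\eps B_f(z).
\]
\item[(2)] Let $\cC$ be a circle of admissible points with real center, and let $J$ index the population eigenvalues inside $\cC$. With probability at least $1-n^{-r}$, the set $J$ also indexes the observed eigenvalues inside $\cC$, and
\[
\Bigl\|\sum_{k\in J}u_ku_k^TW^*f-\sum_{k\in J}\Pi_kf\Bigr\|_\infty\le C\eps\oint_{\cC}B_f(z)\,|dz|.
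\]
\end{enumerate}
\end{thm}

\begin{rem}[Laplacian smoothing]
The matrix $s(Q^*+s)^{-1}$ is stochastic, so $z=-s$ is admissible with $\kappa=2$ for every $P$. Laplacian smoothing of a bounded signal, as used in semi-supervised learning, therefore has entrywise error $O(\sqrt{\rho(s)\log n})$ once this is small, with no spectral assumption.
\end{rem}

The next result is our main application.

\begin{thm}[Recovery of hierarchies]\label{thm:hier}
For either Laplacian, suppose that every internal tree node $v$ satisfies
\begin{equation}\label{eq:hier}
\beta_v\tau_v+\sqrt{\rho_v\log n}\le c/K^2 .
\end{equation}
Then the algorithm of Section~\ref{sec:criteria} recovers the hierarchy with probability at least $1-2^Kn^{-r}$.
\end{thm}

The first term in \eqref{eq:hier} asks that the population walk mix inside a community before leaving it. The second asks that no single edge be influential. No condition compares different levels of the tree, so the network may be multiscale. In the following three remarks $K$ is bounded.

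\begin{rem}[Inhomogeneous probabilities]
Suppose the children of $v$ have at least $m$ nodes each, with $P_{ij}\ge p$ inside a child and $P_{ij}\le q$ between children. In the unnormalized case $\tau_v\le2/(mp)$, and $\rho_v\le2\tau_v$ by \eqref{eq:rhotrivial}. Thus \eqref{eq:hier} holds once $mp$ is a large multiple of $\max\{|G_v|q,\log n\}$. The probabilities are otherwise arbitrary. This answers the adaptivity question of \cite{lll} for balanced splits, when $p/q$ exceeds a constant and degrees are at least logarithmic.
\end{rem}

\begin{rem}[Degree heterogeneity]
Suppose $P_{ij}\asymp\theta_i\theta_j$ inside each child, with arbitrary positive weights $\theta_i$. In the normalized case, Doeblin's condition gives $\tau_v=O(1)$. It then suffices that the expected inner degree of each node be a large multiple of $\log n$ and of its own expected outer degree.
\end{rem}

\begin{rem}[Geometric communities]\label{rem:geo}
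Let each child be a three-dimensional discrete torus of side $m$, with $P_{ij}=p\le1/2$ for pairs within distance $h$ and $P_{ij}=0$ for its other pairs. The expected inner degree is $d\asymp ph^3$. In the unnormalized case, standard Fourier estimates give $\tau_v\asymp(m/h)^2/d$ and $\rho_v\lesssim1/d$. So \eqref{eq:hier} holds if $d$ is a large multiple of $\log n$ and the expected outer degrees are at most a small multiple of $d(h/m)^2$. The eigengap has order $d(h/m)^2$ and may be polynomially small, whereas $\|L-L^*\|\gtrsim\sqrt d$.
\end{rem}

Theorem~\ref{thm:res} also contains the strong consistency theorem of \cite{lll}, without its degree variation condition or its bound on the number of primitive communities.

\begin{cor}[Hierarchical SBMs]\label{cor:sbm}
Let $V=G_0\cup G_1$, where the sizes $n_0,n_1$ sum to $n$ and are at least $n/\xi$. Suppose $P_{ij}=p_\emptyset$ between the two parts and $P_{ij}\ge p_k>p_\emptyset$ inside $G_k$. If
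\[
\min_{k}n_k(p_k-p_\emptyset)\ge C(r,\xi)\sqrt{(n_0p_0+n_1p_1)\log n},
\]
then the signs of the Fiedler vector of $L$ recover $G_0$ and $G_1$ with probability at least $1-n^{-r}$.
\end{cor}

Finally, the proof applies to the sampling scheme of \cite{ss}, at the price of one logarithm.

\begin{cor}[Sparsification]\label{cor:sparse}
Let $L^*$ be the unnormalized Laplacian of any weighted graph on $n$ nodes, with weights $w_e$ and effective resistances $R^{\rm eff}_e$. Given $\rho>0$, keep each edge independently with probability $p_e=\min\{1,w_eR_e^{\rm eff}/\rho\}$ and give it weight $w_e/p_e$. Then Theorem~\ref{thm:vec} holds for the sampled graph with $\eps=\kappa_k\sqrt\rho\,\log n$.
\end{cor}

Since $\sum_ew_eR^{\rm eff}_e<n$, the expected number of edges kept is at most $\kappa_k^2\,n\log^2n/\eps^2$.

\subsection{Main challenge for general networks}
Remark~\ref{rem:geo} shows that $\|L-L^*\|$ can far exceed the eigengap. So the perturbation must be measured relative to $L^*$. Relative bounds on quadratic forms, however, control only $\ell_2$ norms. A Neumann series in $\mx{\cdot}$ does not converge in general either, because a row of a sparse $A$ and the same row of $P$ are nearly mutually singular. In particular, a bound on the row sums of the population resolvent gives no evident bound on those of the observed resolvent. Our proof never uses the latter.

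\subsection{Proof ideas}\label{sec:ideas}
Let $R=(L-zW)^{-1}$. Changing one edge changes the $x$-th entry of $\varphi=RW^*f$ by about $\nabla_eg\cdot\nabla_e\varphi$, where $g=R\be_x$. We group the edges into dyadic scales according to the diagonal of the population Green function. At scale $\ell$, the maximum principle gives $|\nabla_e\varphi|\lesssim\min\{1,\rho/\ell\}$ when $\varphi$ is suitably bounded. If the edges of scale $\ell$ carry energy $O(\kappa^2\ell)$ in $g$, the total variance is of order
\[
\sum_\ell\kappa^2\ell\min\{1,\rho/\ell\}^2\asymp\kappa^2\rho .
\]
The sum is geometric, which is why no logarithm is lost.

By duality, the energy bound on $g$ is itself an $\ell_\infty$ bound on $R\mu$ for a ball of sources $\mu$. The same variance estimate applies to these sources, so the argument closes. We control the bias separately, through an identity in which only the \emph{population} resolvent needs bounded row sums. A smooth cutoff and an induction over the edges then remove the circularity.

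Several ingredients are borrowed. Combining edge sensitivities, Caccioppoli's inequality and concentration is the method of quantitative stochastic homogenization on $\mathbb Z^d$ \cite{go,mo}. Lemma~\ref{lem:flow} uses Moser's logarithmic test function and is akin to the localization of electrical flows \cite{srs,ggns}. Resistance bounds related to \eqref{eq:osc} appear in \cite{amv}. The last step is a discrete form of the continuity argument for local laws of random matrices \cite{ey}.

\subsection{Comparison with previous theoretical results}
The closest general result is that of Lei \cite{lei}. For the unnormalized Laplacian it needs an eigengap of order at least $\sqrt{d_{\max}\log n}$, where $d_{\max}$ is the largest expected degree. The works \cite{afwz,dls,kw,fan,lww} treat expected adjacency matrices of low rank. They give sharp constants, limit laws or node-specific rates that our bounds do not. Tang and Cape \cite{tc} allow kernels of infinite rank, and study leading adjacency eigenvectors under absolute eigengap conditions.

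For clustering, the hierarchical results of \cite{bala,li,lll,dkgt} assume a block model or a dense network. Bhaskara et al.\ \cite{bhaskara} allow inhomogeneous probabilities of the same order inside two communities, or deterministic communities with degrees $\Omega(\sqrt n)$. In both cases the cross probability is constant. Avrachenkov, Sibemberg and Van Werde \cite{asv} obtain almost exact recovery under a general latent geometry with a fixed kernel. Sup-norm bounds are also known for point clouds on smooth manifolds \cite{cgl}, where the randomness lies in the positions. We know of no earlier entrywise bound that holds for every $P$ under a relative gap condition.

\section{Proofs of main results}

\subsection{Supporting lemmata}

\begin{lem}[Matrix Bernstein inequality \cite{tropp}]\label{lem:bern}
Let $M_e$ be independent centered symmetric $d\times d$ matrices with $\|M_e\|\le M$ and $\|\sum_e\E M_e^2\|\le v$. Then $\P(\|\sum_eM_e\|\ge x)\le2d\exp\{-x^2/(2v+2Mx/3)\}$.
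\end{lem}

For $a\in[0,1]^{\cP}$, let $a^{(e)}$ be obtained by replacing $a_e$ with an independent copy $A_e'$ of $A_e$. Write $\E'$ for the expectation over these copies. For a bounded measurable function $F$ into a finite-dimensional Hilbert space, put $\cV(F)(a)=\sum_e\E'\|F(a^{(e)})-F(a)\|^2$.

\begin{lem}\label{lem:conc}
If $\cV(F)\le\sigma^2$ everywhere, then $\P(\|F(A)-\E F(A)\|>\sigma+x)\le e^{-x^2/(4\sigma^2)}$ for $x>0$.
\end{lem}
\begin{proof}
Corollary 3 of \cite{blm} implies that a real function $Z$ with $\cV(Z)\le\sigma^2$ satisfies $\P(Z>\E Z+x)\le e^{-x^2/(4\sigma^2)}$. Apply this to $Z=\|F-\E F\|$. The Efron--Stein inequality in each coordinate gives $\E Z\le\sigma$.
\end{proof}

\begin{lem}\label{lem:soft}
For a symmetric matrix $M$ and $\theta>0$, let $Y(M)=\theta^{-1}\log\tr e^{\theta M}$ and $\Theta=e^{\theta M}/\tr e^{\theta M}$. If $B$ is symmetric and $\theta\|B\|\le1$, then $|Y(M+B)-Y(M)|^2\le4\tr(\Theta B^2)$.
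\end{lem}
\begin{proof}
By convexity of $Y$ and the Golden--Thompson inequality,
\[
\tr(\Theta B)\le Y(M+B)-Y(M)\le\theta^{-1}\log\tr(\Theta e^{\theta B})\le2\tr(\Theta|B|).
\]
Finally, $(\tr\Theta|B|)^2\le\tr(\Theta B^2)$.
\end{proof}

\begin{lem}[Maximum principle]\label{lem:max}
Let $H=L+sW$, where $L$ is a Laplacian and $W$ is positive and diagonal. If $\psi\ge0$ on a set $S$ and $H\psi\ge0$ off $S$, then $\psi\ge0$. Consequently, if $\mu$ is supported on $S$, then $|H^{-1}\mu|$ attains its maximum on $S$. Also $0\le(H^{-1})_{ij}\le(H^{-1})_{ii}$.
\end{lem}
\begin{proof}
At a negative minimum of $\psi$ we would have $H\psi<0$. The consequences follow by comparison with constants, since $H\one=sW\one\ge0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:kappa}}
Write $\lambda=\lambda_2^*$ and $e^{-tQ^*}=\Pi_1+e^{-\lambda t}\Pi_2+M_t$. Both $e^{-tQ^*}$ and $\Pi_1$ are stochastic. Comparing $\ell_\infty$ with $\ell_2(W^*)$ and using $\tr W^*\le n^2$ gives $\mx{M_t}\le ne^{-\lambda_3^*t}$. At $t_0=\log n/\lambda_3^*$ this yields $\mx{\Pi_2}\le3n^\alpha$. It follows that $e^{\lambda t}\mx{M_t}\le5n^\alpha$ for $t\le t_0$. Since $Z_2=-\Pi_1/\lambda+\int_0^\infty e^{\lambda t}M_t\,dt$,
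\[
1+\lambda\mx{Z_2}\le2+5n^\alpha\alpha\log n+\frac{\alpha n^\alpha}{1-\alpha}\le\frac{8n^{2\alpha}}{1-\alpha}.
\]
Multiplying the two bounds proves the claim.\qed

\subsection{Two deterministic estimates}\label{sec:det}
Fix $s$ and $\kappa$ as in Theorem~\ref{thm:res}, and write $\rho=\rho(s)$. For a weight vector $a\in[0,1]^\cP$, let $L$ and $W$ be the associated matrices. Put $H=L+sW$ and $\cE(\varphi)=\bar\varphi^TH\varphi$. A star refers to $a=P$. Let $\omega=s$ in the normalized case and $\omega=0$ otherwise. For $e=\{i,j\}$ define
\[
|\varphi|_e^2=|\nabla_e\varphi|^2+\omega(|\varphi_i|^2+|\varphi_j|^2),\qquad\text{so that}\qquad\sum_ea_e|\varphi|_e^2\le\cE(\varphi).
\]

Let $\Gamma=(H^*)^{-1}$, $\gamma_i=\Gamma_{ii}$, $\gamma_e=\max\{\gamma_i,\gamma_j\}$ and $\rho_e=b_e^T\Gamma b_e$. By Cauchy--Schwarz,
\[
|\varphi_i|^2\le\gamma_i\cE^*(\varphi),\qquad|\nabla_e\varphi|^2\le\rho_e\cE^*(\varphi).
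\]
Taking $\varphi=\one$ gives $\gamma_i\ge1/(s\tr W^*)$, while $H^*\succeq sW^*$ gives $\gamma_i\le1/(sW^*_{ii})$. In the normalized case, taking $\varphi=\be_i$ and any $e\in\cP$ containing $i$ gives $1/D_{ii}^*\le3\rho\le1$. Hence in both cases
\begin{equation}\label{eq:basic}
\frac1{sn^2}\le\gamma_i\le\frac1s,\qquad\omega\gamma_i\le3\rho,\qquad|\varphi|_e^2\le7\rho\,\cE^*(\varphi)\quad(e\in\cP).
\end{equation}

Let $\cS$ be the set of integer powers of two in $[\gamma_{\min},2\gamma_{\max})$, so $|\cS|=O(\log n)$. The \emph{scale} of $e$ is the least $\ell\in\cS$ with $\ell\ge\gamma_e$. For $t\in\cS\cup\{0\}$ put $S_t=\{i:\gamma_i\le t\}$; note that $S_0=\emptyset$. For $t\in\cS$ define
\[
\cM_t=\Bigl\{\mu\in\mathbb C^V:\ \mathrm{supp}\,\mu\subset S_t,\ \ \bar\mu^T\Gamma\mu\le\frac1{\kappa^2t}\Bigr\},\qquad N_t(g)=\sup_{\mu\in\cM_t}|\mu^Tg|.
\]
With $S=S_t$ we have $\kappa^2tN_t(g)^2=\bar g_S^T(\Gamma_{SS})^{-1}g_S$, so $N_t$ is a Hilbert seminorm. The vector $\psi=\Gamma_{VS}(\Gamma_{SS})^{-1}g_S$ satisfies
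\begin{equation}\label{eq:ext}
\psi=g\ \text{ on }S_t,\qquad\cE^*(\psi)=\kappa^2t\,N_t(g)^2 .
\end{equation}

Call $a$ \emph{tame} if $H^*/2\preceq H\preceq2H^*$. In that case $\Gamma/2\preceq H^{-1}\preceq2\Gamma$, and comparing diagonals gives $W\succeq W^*/2$. For tame $a$ and $t\in\cS\cup\{0\}$, call $\varphi\in\mathbb C^V$ \emph{$t$-regular} if
\[
\mx\varphi\le1,\qquad|(H\varphi)_i|\le sW_{ii}\ \text{ for }i\notin S_t,\qquad t\,\cE(\varphi)\le1 .
\]
The first estimate will control the variance.

\begin{lem}\label{lem:var}
Let $a$ be tame and $t\in\cS\cup\{0\}$. Let $\Phi_e$ be the supremum of $|\varphi|_e$ over all $t$-regular $\varphi$. If $N_\ell(g)\le5$ for all $\ell\in\cS$, then
\[
\max_{e\in\cP}|g|_e\Phi_e\le C\kappa\rho,\qquad\sum_{e\in\cP}(a_e+P_e)|g|_e^2\Phi_e^2\le C\kappa^2\rho .
\]
\end{lem}

\begin{proof}
Let $\varphi$ be $t$-regular. Let $e=\{i,j\}$ have scale $\ell$, labelled so that $\gamma_i=\gamma_e>\ell/2$.

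Suppose first that $\ell>16t$, so $\gamma_e>8t$. Put $m=H^{-1}\be_i$. By Lemma~\ref{lem:max} and tameness,
\[
m\le2t\ \text{ on }S_t,\qquad m_i-2t\ge\gamma_e/4,\qquad m_i-m_j\le b_e^TH^{-1}b_e\le2\rho_e .
\]
For a complex number $\zeta$ of modulus one, consider
\[
\psi=\frac{2(m_i\one-m)}{m_i-2t}-\re\bigl(\zeta(\varphi-\varphi_i\one)\bigr).
\]
It vanishes at $i$ and is nonnegative on $S_t$. At any other node $y$, we have $(Hm)_y=0$ and $(H\one)_y=sW_{yy}$, so $(H\psi)_y\ge2sW_{yy}-2sW_{yy}=0$. Lemma~\ref{lem:max} gives $\psi_j\ge0$. Since $\zeta$ is arbitrary,
\begin{equation}\label{eq:osc}
|\nabla_e\varphi|\le16\rho_e/\gamma_e .
\end{equation}
Together with $|\nabla_e\varphi|\le2$, this gives $\ell|\nabla_e\varphi|^2\le C\rho\min\{\ell/\rho,\rho/\ell\}$.

If instead $\ell\le16t$, then $|\nabla_e\varphi|^2\le\rho_e\cE^*(\varphi)\le2\rho_e/t$. In both cases the remaining part of $|\varphi|_e^2$ is at most $2\omega\le6\rho/\gamma_{\max}$. Therefore
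\begin{equation}\label{eq:cl}
\ell\,\Phi_e^2\le C\rho\,c_\ell,\qquad c_\ell=\min\Bigl\{\frac\ell\rho,\frac\rho\ell\Bigr\}+\frac\ell t\,1\{\ell\le16t\}+\frac\ell{\gamma_{\max}},
\end{equation}
where the middle term is absent if $t=0$. Each term sums geometrically over $\cS$, so $\sum_\ell c_\ell\le C$.

Both endpoints of an edge of scale $\ell$ lie in $S_\ell$. On such edges we may replace $g$ by its extension \eqref{eq:ext} from $S_\ell$, whose population energy is at most $25\kappa^2\ell$. By \eqref{eq:basic} and tameness,
\[
|g|_e^2\le175\rho\kappa^2\ell,\qquad\sum_{e\text{ of scale }\ell}(a_e+P_e)|g|_e^2\le75\kappa^2\ell .
\]
Combining these with \eqref{eq:cl} proves both claims.
\end{proof}

The second estimate will control the bias.

\begin{lem}\label{lem:flow}
Let $a$ be tame and let $\varphi$ be $t$-regular. Then $\sum_ea_e|\Gamma\be_y|_e|\varphi|_e\le C\log n$ for every $y\in V$.
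\end{lem}

\begin{proof}
Let $m=\Gamma\be_y$ and $h=\sqrt m$. The vector $m$ is positive on the population component of $y$ and zero elsewhere, so we restrict to that component. The vector $\pi=sW^*m$ sums to $\one^TH^*m=1$, and $L^*m=\be_y-\pi$. We use $(\sqrt x-\sqrt{x'})^2\le\frac14(x-x')(\log x-\log x')$ and then Jensen's inequality:
\[
\cE^*(h)\le1+\tfrac14(\log m)^TL^*m=1+\tfrac14\sum_i\pi_i\log\frac{m_y}{m_i}\le1+\tfrac14\log(\gamma_ys\tr W^*).
\]
By \eqref{eq:basic} and tameness, $\cE(h)\le2+\log n$.

Let $\psi=(h-\sqrt t)_+$. Then $\cE(\psi)\le\cE(h)$, and $\psi$ vanishes on $S_t$ because $m_i\le\gamma_i$. Put $\Lambda^2=\sum_ea_e(\psi_i+\psi_j)^2|\nabla_e\varphi|^2$. The identity
\[
\nabla_e(\psi^2\bar\varphi)=\tfrac12(\psi_i^2+\psi_j^2)\nabla_e\bar\varphi+\tfrac12(\bar\varphi_i+\bar\varphi_j)(\psi_i+\psi_j)\nabla_e\psi
\]
and the regularity of $\varphi$ give
\[
\tfrac14\Lambda^2-\Lambda\,\cE(\psi)^{1/2}\le\re\sum_i\psi_i^2\bar\varphi_i(L\varphi)_i\le\re\sum_i\psi_i^2\bar\varphi_i(H\varphi)_i\le\sum_isW_{ii}\psi_i^2\le\cE(\psi).
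\]
Hence $\Lambda^2\le25\,\cE(h)$. Now $(h_i+h_j)^2\le2(\psi_i+\psi_j)^2+8t$ and $2\omega(h_i+h_j)^2\le4|h|_e^2$. It follows that
\[
\sum_ea_e(h_i+h_j)^2|\varphi|_e^2\le2\Lambda^2+8t\,\cE(\varphi)+4\,\cE(h)\le C\log n .
\]
Since $|m|_e\le(h_i+h_j)|h|_e$, the claim follows from Cauchy--Schwarz.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:res}}
Fix an admissible $z$ and assume $f\ne0$. Let $R=(L-zW)^{-1}$. This matrix is symmetric, and $R^*W^*=(Q^*-z)^{-1}$. The matrix $L-zW$ is affine in $a$, and the coefficient of $a_e$ is
\[
B_e=b_eb_e^T-(z\omega/s)(\be_i\be_i^T+\be_j\be_j^T),\qquad\text{with}\qquad|\psi^TB_e\varphi|\le2|\psi|_e|\varphi|_e .
\]
We add one more class of sources, $\cM_0=\{\zeta W^*f/B_f(z):|\zeta|\le1\}$, and define $N_0$ from it as before. For $x\in V$ and $t\in\cS\cup\{0\}$, let
\[
F_{x,t}(a)=(R-R^*)\be_x,
\]
viewed in the Hilbert space defined by $N_t$. Its norm is $\sup_{\mu\in\cM_t}|(R\mu-R^*\mu)_x|$. Also put
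\[
E_1=\Gamma^{1/2}(L-L^*)\Gamma^{1/2},\qquad E_2=s\,\Gamma^{1/2}(W-W^*)\Gamma^{1/2}.
\]
By \eqref{eq:basic}, each of $E_1,E_2$ has the form
\begin{equation}\label{eq:Eform}
\sum_e(a_e-P_e)M_e,\qquad\text{where}\quad0\preceq M_e\preceq6\rho I,\quad\sum_eP_eM_e\preceq I .
\end{equation}
For tame $a$ we also have $\sum_ea_eM_e\preceq2I$.

Let $M(a)$ be the block diagonal matrix whose blocks are the numbers $N_t(F_{x,t})$ and the four matrices $\pm36\kappa E_1$, $\pm36\kappa E_2$. Let $X(a)$ be its largest eigenvalue, with $X(a)=\infty$ if $R$ does not exist. Part (1) follows if we show that $X(A)\le C\eps$ with probability at least $1-n^{-r}$.

\subsubsection{Consequences of $X(a)\le2$}
We have $R^*\be_x=\Gamma\nu$, where $\nu=\be_x+(s+z)W^*R^*\be_x$. The vector $W^*R^*\be_x$ is the $x$-th row of $(Q^*-z)^{-1}$. So admissibility gives
\begin{equation}\label{eq:nu}
R^*\be_x=\Gamma\nu,\qquad\|\nu\|_1\le3\kappa .
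\end{equation}
If $t\in\cS$ and $\mu\in\cM_t$, Cauchy--Schwarz gives $|\Gamma\mu|\le1/\kappa$ on $S_t$, and hence everywhere by Lemma~\ref{lem:max}. Thus $|(R^*\mu)_x|=|\nu^T\Gamma\mu|\le3$. This bound also holds for $\mu\in\cM_0$, by the definition of $B_f$.

Now assume $X(a)\le2$. Then $\|E_1\|,\|E_2\|\le1/(18\kappa)$, so $a$ is tame. Let $T=\Gamma^{-1/2}R\,\Gamma^{-1/2}$. Its population version $T^*$ is normal with eigenvalues $1+(s+z)/(\lambda_l^*-z)$, so $\|T^*\|\le3\kappa$. Since $T^{-1}=(T^*)^{-1}+E_1-(z/s)E_2$,
\begin{equation}\label{eq:T}
\|T\|\le6\kappa .
\end{equation}
The existence of $R$ and the bound \eqref{eq:T} use only the bounds on $E_1$ and $E_2$.

Let $\mu\in\cM_t$ and $\varphi=R\mu$. Then $\mx\varphi\le3+2=5$. Off $S_t$ we have $|\mu_i|\le sW_{ii}^*\le2sW_{ii}$, so $H\varphi=\mu+(s+z)W\varphi$ is bounded there by $17sW_{ii}$. By \eqref{eq:T}, $t\,\cE(\varphi)\le72$. We conclude that
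\begin{equation}\label{eq:reg}
R\mu/17\text{ is $t$-regular for all }\mu\in\cM_t,\qquad N_t(R\be_x)\le5,\qquad N_t(R^*\be_x)\le3 .
\end{equation}

\subsubsection{Changing one edge}
Keep $X(a)\le2$. Let $a'\in[0,1]^\cP$ differ from $a$ only at $e$, and put $\Delta=a_e'-a_e$. By \eqref{eq:basic} and duality, $\|\Gamma^{1/2}B_e\psi\|_2\le2\sqrt{7\rho}\,|\psi|_e$. With \eqref{eq:T} this gives, for small $c$,
\[
|RB_e\psi|_e\le84\kappa\rho|\psi|_e\le\tfrac12|\psi|_e .
\]
Since $|\psi|_e=0$ implies $B_e\psi=0$, the matrix $I+\Delta RB_e$ is injective. So the resolvent $R'$ of $a'$ exists. The vectors $\varphi=R\mu$ and $\varphi'=R'\mu$ satisfy $\varphi'=\varphi-\Delta RB_e\varphi'$. Hence $|\varphi'|_e\le2|\varphi|_e$ and
\begin{equation}\label{eq:one}
|\varphi'-\varphi|_e\le168\kappa\rho|\varphi|_e,\qquad|\varphi'_x-\varphi_x|\le4|\Delta|\,|R\be_x|_e|\varphi|_e .
\end{equation}
By \eqref{eq:reg}, it follows that $N_t(F_{x,t}(a')-F_{x,t}(a))\le68|\Delta|\,|R\be_x|_e\Phi_e$. Note that $\E'(A_e'-a_e)^2\le a_e+P_e$. Lemma~\ref{lem:var} and \eqref{eq:Eform} now give
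\begin{equation}\label{eq:sens}
\begin{gathered}
\cV(F_{x,t})(a)\le C\kappa^2\rho,\qquad\|M(a')-M(a)\|\le C\kappa\rho,\\
\Bigl\|\sum_e\E'\bigl(M(a^{(e)})-M(a)\bigr)^2\Bigr\|\le C\kappa^2\rho .
\end{gathered}
\end{equation}

\subsubsection{A smooth cutoff}
Let $\theta=4\log(\dim M)$, so that $4\le\theta\le C\log n$. Let $Y(a)=\theta^{-1}\log\tr e^{\theta M(a)}$, with $Y=\infty$ where $X=\infty$. Then $X\le Y\le X+1/4$. Define
\[
\chi=\min\{1,4(1-Y)_+\}.
\]
Thus $\chi=1$ if $X\le1/2$, and $\chi=0$ if $X\ge1$. Any product with $\chi$ is defined to be zero where $\chi=0$.

Since $\kappa\rho\log n\le c^2$, the increment $C\kappa\rho$ in \eqref{eq:sens} is at most $1/\theta\le1/4$ for small $c$. This has two consequences. First, if $X(a)>2$, then $\chi$ vanishes at $a$ and at every $a'$ that differs from $a$ in one edge. Indeed, $X(a')<1$ would force $X(a)\le5/4$. Second, if $X(a)\le2$, then Lemma~\ref{lem:soft} and \eqref{eq:sens} give $\cV(Y)(a)\le C\kappa^2\rho$. Using $\chi'F'-\chi F=\chi'(F'-F)+(\chi'-\chi)F$, we obtain
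\begin{equation}\label{eq:V}
\cV(\chi)\le C\kappa^2\rho\quad\text{and}\quad\cV(\chi F_{x,t})\le C\kappa^2\rho\qquad\text{on all of }[0,1]^\cP .
\end{equation}

\subsubsection{Bounding the bias}
Fix $\mu\in\cM_t$, and put $\varphi=R\mu$ and $g=R^*\be_x$. By the resolvent identity,
\[
\chi\cdot(R\mu-R^*\mu)_x=-\sum_e(A_e-P_e)\Psi_e(A),\qquad\Psi_e=\chi\,g^TB_e\varphi .
\]
Since $A_e$ and $A_e'$ are exchangeable,
\[
\E\bigl[(A_e-P_e)\Psi_e(A)\bigr]=\E\bigl[(A_e-A_e')_+\bigl(\Psi_e(A)-\Psi_e(A^{(e)})\bigr)\bigr].
\]
The last difference vanishes unless $X(A)\le2$. On that event, \eqref{eq:one} bounds its modulus by
\[
2|g|_e|\varphi|_e\bigl(|\chi(A)-\chi(A^{(e)})|+168\kappa\rho\bigr),
\]
where $\varphi$ is evaluated at $A$. We use $(A_e-A_e')_+\le A_e\le\sqrt{A_e}$ and Cauchy--Schwarz to get
\[
\bigl|\E[\chi\cdot(R\mu-R^*\mu)_x]\bigr|\le C\sup_{X(a)\le2}\Bigl\{\Bigl(\cV(\chi)\sum_ea_e|g|_e^2|\varphi|_e^2\Bigr)^{1/2}+\kappa\rho\sum_ea_e|g|_e|\varphi|_e\Bigr\}.
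\]
The first term is at most $C\kappa^2\rho$ by \eqref{eq:reg}, \eqref{eq:V} and Lemma~\ref{lem:var}. For the second, \eqref{eq:nu} gives $|g|_e\le\sum_y|\nu_y|\,|\Gamma\be_y|_e$, so Lemma~\ref{lem:flow} bounds it by $C\kappa^2\rho\log n$. Taking the supremum over $\mu$ yields
\begin{equation}\label{eq:bias}
N_t\bigl(\E[\chi F_{x,t}]\bigr)\le C\eps^2 .
\end{equation}

\subsubsection{Removing the cutoff}
Apply Lemma~\ref{lem:conc} to each $\chi F_{x,t}$, using \eqref{eq:V} and \eqref{eq:bias}. Apply Lemma~\ref{lem:bern} to $E_1$ and $E_2$, using \eqref{eq:Eform}. By a union bound, with probability at least $1-n^{-r-2}$,
\begin{equation}\label{eq:gap}
\chi(A)X(A)\le C\eps\le1/4 .
\end{equation}
Enumerate $\cP$. Let $A^{[k]}$ equal $A$ on the first $k$ edges and $P$ on the others. Each $A^{[k]}$ has independent entries in $[0,1]$ and mean $P$. So with probability at least $1-n^{-r}$, the bound \eqref{eq:gap} holds for all the $A^{[k]}$ simultaneously.

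On this event we argue by induction, starting from $X(A^{[0]})=0$. If $X(A^{[k]})\le1/4$, then $X(A^{[k+1]})\le1/2$ by \eqref{eq:sens}. Hence $\chi(A^{[k+1]})=1$, and \eqref{eq:gap} gives $X(A^{[k+1]})\le C\eps\le1/4$. At the last step we obtain $X(A)\le C\eps$. This proves part (1).

\subsubsection{From resolvents to eigenspaces}
Let $\Omega$ be the event that $36\kappa\max\{\|E_1\|,\|E_2\|\}\le C\eps\le2$. It does not depend on $z$, and $\P(\Omega)\ge1-n^{-r-1}$ by Lemma~\ref{lem:bern}. On $\Omega$, the bound \eqref{eq:T} holds for all $z\in\cC$ and all weights on the segment from $P$ to $A$. No eigenvalue meets $\cC$ along this segment, which proves the claim about $J$. Moreover, on $\Omega$ the resolvent identity gives
\begin{equation}\label{eq:energy}
\cE^*(R\mu-R^*\mu)\le C\eps^2\,\cE^*(R^*\mu)\qquad\text{for all }\mu\text{ and all }z\in\cC .
\end{equation}

Put $\mathrm{err}(z)=\mx{(R-R^*)W^*f}$. The vector $\varphi^*=R^*W^*f$ satisfies
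\[
\cE^*(\varphi^*)=\bar\varphi^{*T}W^*\bigl(f+(s+z)\varphi^*\bigr)\le4sn^2B_f(z)^2 .
\]
With \eqref{eq:basic} and \eqref{eq:energy}, this gives the crude bound $\mathrm{err}(z)\le Cn\eps B_f(z)$ on $\Omega$. Part (1), with $r+2$ in place of $r$, shows that $\mathrm{err}(z)\le C\eps B_f(z)$ fails with probability at most $n^{-r-2}$ for each $z$. By Fubini's theorem, the points where it fails contribute at most $Cn^{-r-1}\eps\oint B_f|dz|$ to $\E[1_\Omega\oint\mathrm{err}\,|dz|]$. By Markov's inequality, with probability at least $1-2n^{-r-1}$, the event $\Omega$ holds and $\oint\mathrm{err}\,|dz|\le C\eps\oint B_f|dz|$. Part (2) follows because $\sum_{k\in J}u_ku_k^T=-\frac1{2\pi\mathrm i}\oint_\cC R\,dz$.\qed

\subsection{Proof of Theorem~\ref{thm:vec}}
Take $s=\lambda_k^*$ and $f=u_k^*$. Let $\cC$ have center $s$ and radius $h=s/(2+2s\mx{Z_k})$. It encloses no other population eigenvalue, because $\mx{Z_k}\ge1/|\lambda_l^*-s|$ for $l\ne k$. On $\cC$,
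\[
(Q^*-z)^{-1}=\frac{\Pi_k}{s-z}+Z_k\bigl(I-(z-s)Z_k\bigr)^{-1}.
\]
So every point of $\cC$ is admissible with $\kappa=4\kappa_k$. Also $B_f(z)\le2\mx{u_k^*}/h$. Theorem~\ref{thm:res}(2) shows that $\lambda_k$ is simple and that
\[
\mx{\alpha u_k-u_k^*}\le C\eps\mx{u_k^*},\qquad\text{where }\alpha=u_k^TW^*u_k^* .
\]
It remains to show that $|\alpha|=1+O(\eps)$. With $\mu=W^*u_k^*$, we have $\alpha^2-1=-\frac1{2\pi\mathrm i}\oint\mu^T(R-R^*)\mu\,dz$. Here $|\mu^T\psi|^2\le\cE^*(\psi)/s$ for every $\psi$, and $\cE^*(R^*\mu)=2s/h^2$. By \eqref{eq:energy} the integrand has modulus at most $C\eps/h$. Hence $|\alpha^2-1|\le C\eps$.\qed

\subsection{Proof of Theorem~\ref{thm:hier}}
Fix an internal tree node $v$ and $k\ge2$ of its children $G_1,\dots,G_k$. We show that, with probability at least $1-n^{-r-1}$, the algorithm splits their union without splitting any $G_j$. There are at most $2^Kn$ such unions in the tree. If all these events hold, then the algorithm started from any $G_v$ reaches every child of $v$, and the theorem follows by induction.

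We work on the subgraph induced by the union and drop the subscript $v$. In the normalized case, testing with $\varphi=\be_i$ shows that $\tau\ge1$, so $\beta\le1$. In both cases, therefore, $W^\circ\preceq W^*\preceq2W^\circ$. Put $s=1/(4\tau)$. Then $\rho(s)\le4\rho_v$.

Let $Q_0=(W^*)^{-1}L^\circ$, and let $\Pi_0$ take $W^*$-weighted averages over each child. This is the spectral projector onto the kernel of $Q_0$. If $\Pi_0\varphi=0$, the definition of $\tau$ gives $\mx{Q_0\varphi}\ge2s\mx\varphi$. Splitting a vector by $\Pi_0$ and $I-\Pi_0$, we find that $\mx{(Q_0-z)^{-1}}\le3/s$ on the circle $|z|=s$.

Now $\mx{Q^*-Q_0}\le2\beta\le s/6$. So on that circle, every matrix on the segment from $Q_0$ to $Q^*$ has resolvent of norm at most $6/s$. The circle is thus admissible with $\kappa=7$, and it encloses exactly $\lambda_1^*,\dots,\lambda_k^*$. Integrating the resolvent identity gives $\mx{\sum_{l\le k}\Pi_l-\Pi_0}\le36\beta/s$. We apply Theorem~\ref{thm:res}(2) to each $\one_{G_j}$. With the required probability, there are $f_1,\dots,f_k\in\mathrm{span}(u_1,\dots,u_k)$ such that
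\[
\mx{f_j-\one_{G_j}}\le\eta:=C\bigl(\beta\tau+\sqrt{\rho_v\log n}\bigr)\le\frac1{8K^2}.
\]
Since $k\eta<1$, these vectors are linearly independent and form a basis of that span.

The cut is unchanged if we rescale $u_2$ or add a multiple of the constant vector $u_1$. So we may replace $u_2$ by $u=\sum_jx_jf_j$ with $\max u=1$ and $\min u=-1$. Then $\mx x\le1+k\eta\mx x$, so $\mx x\le2$. The values of $u$ on each child therefore span an interval of length at most $4k\eta\le1/(2k)$. These $k$ intervals leave length at least $3/2$ of $[-1,1]$ uncovered, in at most $k-1$ gaps. The largest gap between consecutive entries thus exceeds $1/k$. It cannot lie inside the interval of a child, so no child is split.\qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:sbm}]
Put $\lambda=np_\emptyset$, $\delta=\min_kn_k(p_k-p_\emptyset)$ and $s=\lambda+\delta\le n_0p_0+n_1p_1$. Let $\Pi_0$ average over each part, and let $\Pi_1$ average over $V$. Then $L^*=\lambda(I-\Pi_1)+L'$, where $L'$ is a Laplacian with no cross edges and with weights at least $p_k-p_\emptyset$ inside $G_k$. Subtracting the complete graph of that weight from each part shows that $\mx{e^{-tL'}(I-\Pi_0)}\le2e^{-\delta t}$. For $|z-\lambda|\le\delta/2$,
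\[
(L^*-z)^{-1}=-\frac{\Pi_1}z+\frac{\Pi_0-\Pi_1}{\lambda-z}+\int_0^\infty e^{(z-\lambda)t}e^{-tL'}(I-\Pi_0)\,dt .
\]
Let $\cC$ have center $\lambda$, and radius $\delta/2$ if $\lambda\le\delta/4$ or $\delta/8$ otherwise. Then $J=\{1,2\}$ or $J=\{2\}$, and $\cC$ is admissible with $\kappa=Cs/\delta$. By \eqref{eq:rhotrivial}, $\eps\le C\sqrt{s\log n}/\delta$.

The vector $f=\one_{G_0}/n_0-\one_{G_1}/n_1$ satisfies $L^*f=\lambda f$ and is orthogonal to $u_1$. Theorem~\ref{thm:res}(2) gives $\mx{(u_2^Tf)u_2-f}\le C\eps\mx f$. For large $C(r,\xi)$ this is less than $\mx f/\xi\le\min_i|f_i|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sparse}]
Let $a_e$ indicate that $e$ is kept, so that $P_e=p_e$, and put $\hat w_e=w_e/p_e$. Redefine $B_e=\hat w_eb_eb_e^T$ and $|\varphi|_e^2=\hat w_e|\nabla_e\varphi|^2$. Edges with $p_e=1$ are never resampled, so we hold them fixed and omit them from $\cP$. The other edges satisfy $\hat w_e\rho_e\le\rho$. Hence \eqref{eq:basic} and \eqref{eq:Eform} still hold.

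The proofs of \eqref{eq:osc} and Lemma~\ref{lem:flow} are valid for arbitrary conductances. Since $\rho_e\le2\gamma_e$, the two gradient bounds in the proof of Lemma~\ref{lem:var} give \eqref{eq:cl} with $c_\ell=1$. So the first bound of that lemma is unchanged, and the second gains a factor $|\cS|=O(\log n)$. The variance bounds in \eqref{eq:sens} and \eqref{eq:V} become $C\kappa^2\rho\log n$, and the bias remains at most $C\kappa^2\rho\log n$. The remaining steps apply with $\eps=\kappa\sqrt\rho\,\log n$.
\end{proof}

\section{Conclusion and Discussion}
The effective resistance condition that gives $\ell_2$ concentration of a random Laplacian also gives entrywise concentration of its eigenvectors, at the same rate. The structure of the network enters only through the resistances and one population condition number. As a result, strong consistency of recursive spectral clustering needs neither a block model nor a binary tree.

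Our results have several limits. The constants are not sharp, so we do not locate exact recovery thresholds. The hypothesis $\rho(0)\log n\le c$ forces expected degrees of order at least $\log n$, and sparser networks presumably require regularization. The connection probabilities may be chosen adversarially, but we do not allow edges to be altered after they are sampled. We also do not know whether the factor $K^2$ in Theorem~\ref{thm:hier}, or the extra logarithm in Corollary~\ref{cor:sparse}, is necessary.

\end{document}
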